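# Triangular Lax Operators and the Classification of Charge-Conserving Solutions to the Yang–Baxter Equation

Claude

*Autonomous unpublished manuscript*

## Abstract

Quantum groups and quantum superalgebras produce solutions to the Yang–Baxter equation. This paper proves a converse, in every dimension.

Let $R$ be an invertible constant solution which conserves an additive charge. We show that either its quantum matrix algebra grows exponentially, or $R$ is an explicit Drinfeld twist of a block triangular solution.

Suppose the basis states have distinct charges, which is the ice rule. Then finitely many determinants decide which case occurs. In the second case the braid group representations of $R$ have the same composition factors as those of a completely reducible module over a generalised quantum group with finite root system. When no roots of unity occur among the parameters, that quantum group is built from the quantised simple Lie algebras and the quantisations of $sl(m|n)$, $osp(m|n)$, $D(2,1;\alpha)$, $F(4)$ and $G(3)$.

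## 1. Introduction

Ice keeps some of its entropy however far it is cooled. Pauling explained this by a local counting rule, and Lieb solved the resulting model on the square lattice. The ice rule says that as much charge leaves a vertex as enters it. Many of the best known solvable vertex models obey it.

The usual way to build such a model is to choose a quantum algebra or superalgebra and evaluate its universal $R$-matrix. Dancer [7] carried this out for $U_q[osp(m|n)]$, starting from a triangular ansatz for the Lax operator, and went on to find Casimir invariants and their eigenvalues. It is natural to ask whether anything is missed by this procedure. Why should a Lax operator be triangular, and why should a superalgebra lie behind it?

For the classical equation over a simple Lie algebra the answer is the Belavin–Drinfeld classification [4], whose constant solutions were quantised explicitly in [8]. Much less is known about the quantum equation. Hietarinta [13] found all constant solutions with two states, and Hietarinta, Martin and Rowell [14] found those with three states and an additive charge. Martin and Rowell [18] treated any number of states, provided that the outgoing pair of states is a permutation of the incoming pair. That condition excludes the orthosymplectic solutions. Quantum groups have also been characterised among pointed Hopf algebras [3, 20], but there the triangular structure is assumed from the outset.

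Here the triangular structure is derived. Besides charge conservation, we assume only that the Faddeev–Reshetikhin–Takhtajan algebra of $R$ does not grow exponentially. This holds whenever that algebra has finite Gelfand–Kirillov dimension. No classical limit, unitarity, semisimplicity or condition on eigenvalues is needed. The general result is Theorem 4.1, and the classification under the ice rule is Theorem 5.1.

Several ideas are borrowed. Triangular twists built from factors of $R$-matrices appear in [16, 17, 19], for quantum algebras and for unitary solutions with a spectral parameter. Ufer [22] realised triangular braidings over pointed Hopf algebras, as we do in Section 5.1. The filtrations of Section 5.2 are standard tools for such Hopf algebras [2]. The last step rests on Heckenberger's theory of root systems [10, 11, 12].

Chapter 2 fixes the notation and states the results we quote. Chapter 3 relates growth to the Gauss decomposition of the Lax operator, and Chapter 4 turns that decomposition into a twist. The quantum group is identified in Chapter 5, and Chapter 6 gives two examples.

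## 2. Charge Conservation and Generalised Quantum Groups

### 2.1 Charge-Conserving Solutions

Let $V$ be a complex vector space of dimension $d\geq2$. A *solution* is an invertible operator $R$ on $V\otimes V$ satisfying

$$R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}. \tag{2.1}$$

Solutions of the graded equation are included, after absorbing the usual signs. Put $\check R=PR$, where $P$ is the flip. The operators $\check R_i$, acting on factors $i$ and $i+1$, define a representation $\rho_R$ of the braid group on $V^{\otimes n}$.

The quantum matrix algebra $\mathcal O(R)$ of [9] is generated by the entries of a $d\times d$ matrix $t$, subject to $\check R\,t_1t_2=t_1t_2\check R$. Its component of degree $n$ is dual to

$$C_n=\{X\in\operatorname{End}V^{\otimes n}: X\check R_i=\check R_iX\text{ for all }i\}.$$

We say $R$ has *subexponential growth* if $\liminf(\dim C_n)^{1/n}=1$.

Now let $V=V_1\oplus\dots\oplus V_l$, where the summands carry strictly decreasing integer *charges*. Charges add in tensor products, and we assume throughout that $R$ conserves total charge. The *ice rule* holds if every $V_a$ is one-dimensional. Such charges can be chosen whenever $R$ is invariant under a torus with distinct weights on $V$.

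A charge-conserving operator on a product $X\otimes Y$ of graded spaces is a sum of homogeneous components. The component of *transfer* $j$ lowers the charge of $X$ by $j$ and raises that of $Y$ by $j$.

We call $R$ *block triangular* if it has no negative transfers. We call it *triangular* if, in addition, its component of transfer zero is

$$v_a\otimes v_b\mapsto q_{ab}\,v_a\otimes v_b \tag{2.2}$$

for some homogeneous basis $v_1,\dots,v_d$. The $q_{ab}$ are then non-zero. Under the ice rule the two notions coincide.

A *Gauss decomposition* of an invertible charge-conserving operator is a factorisation $AF$, where $A$ has only non-negative transfers and $F-I$ has only negative transfers. It is unique if it exists.

The *Lax operator* is $R$ regarded as a matrix in the first factor, with entries acting on the second. By block elimination, $R$ has a Gauss decomposition exactly when the leading blocks of this matrix, indexed by $V_1\oplus\dots\oplus V_k$ for $k<l$, are all invertible.

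### 2.2 Generalised Quantum Groups

We follow [2]. A Yetter–Drinfeld module over a Hopf algebra is a left module and left comodule satisfying

$$\delta(hv)=h_{(1)}v_{(-1)}S(h_{(3)})\otimes h_{(2)}v_{(0)}. \tag{2.3}$$

Its braiding is $v\otimes w\mapsto v_{(-1)}w\otimes v_{(0)}$.

Let $G$ be an abelian group. Choose finitely many elements $g_i\in G$ and characters $\chi_i$, and put $p_{ij}=\chi_j(g_i)$. Let $\mathfrak B$ be the Nichols algebra on generators $E_i$ of $G$-degree $g_i$ and character $\chi_i$. In the Hopf algebra $\mathfrak B\#\mathbb CG$ we have $\Delta E_i=E_i\otimes1+g_i\otimes E_i$.

The associated quantum double $U(p)$ is called a *generalised quantum group* [12]. It has generators $E_i,F_i$ and commuting invertible generators $K_i,L_i$, with

$$K_iE_jK_i^{-1}=p_{ij}E_j,\qquad L_iE_jL_i^{-1}=p_{ji}^{-1}E_j,\qquad [E_i,F_j]=\delta_{ij}(K_i-L_i). \tag{2.4}$$

The $F_j$ have the inverse weights and generate the dual Nichols algebra. The algebra is graded by a lattice with basis $\alpha_i=\deg E_i=-\deg F_i$.

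A finite-dimensional Yetter–Drinfeld module over $\mathfrak B\#\mathbb CG$ is a $U(p)$-module. The coaction is determined by the $G$-degrees together with the action of the $F_i$.

We quote four results. Write $(m)_x=1+x+\dots+x^{m-1}$.

**(H1)** [12] For $i\ne j$ and $m\ge0$ there are elements $E_{j,m},F_{j,m}$ of degrees $\pm(\alpha_j+m\alpha_i)$ with

$$[E_{j,m},F_{j,m}]=\pm\prod_{s=0}^{m-1}(s+1)_{p_{ii}}(1-p_{ii}^sp_{ij}p_{ji})\cdot(K_i^mK_j-L_i^mL_j).$$

**(H2)** [12] Let $m_{ij}$ be the least $s\geq0$ for which $(s+1)_{p_{ii}}(1-p_{ii}^sp_{ij}p_{ji})=0$. If this exists for every $j\ne i$, the *reflection* at $i$ is defined. It gives the new basis

$$\alpha_i'=-\alpha_i,\qquad \alpha_j'=\alpha_j+m_{ij}\alpha_i,$$

and the matrix $p'$ of the same bicharacter in that basis. We have $m'_{ij}=m_{ij}$. There is a degree-preserving algebra isomorphism $U(p')\to U(p)$ with $K_i'\mapsto K_i^{-1}$ and $K_j'\mapsto K_jK_i^{m_{ij}}$, and likewise for the $L$'s.

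**(H3)** [10, 6] Every basis vector reached by successive reflections is, up to sign, a non-negative integer combination of the $\alpha_i$. If all successive reflections are defined and produce only finitely many vectors, the root system of $\mathfrak B$ is finite.

**(H4)** [11, 1] The matrices with finite root system are classified by their diagrams, which have vertex labels $p_{ii}$ and edge labels $p_{ij}p_{ji}\ne1$. Suppose no $p_{ii}$ equals $1$, and the numbers $p_{ij}p_{ji}$, including those with $i=j$, generate a torsion-free group. Then each connected component is a diagram of $U_q[\mathfrak g]$, where $\mathfrak g$ is a finite-dimensional simple Lie algebra or one of

$$sl(m|n),\quad osp(m|n),\quad D(2,1;\alpha),\quad F(4),\quad G(3). \tag{2.5}$$

Indeed, every other diagram in the tables has a non-trivial root of unity as an edge label, a product of edge labels, or the square of a vertex label.

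Suppose the root system is finite. Let $W$ be a finite-dimensional, completely reducible Yetter–Drinfeld module over $\mathfrak B\#\mathbb CG$ on which $G$ acts diagonalisably. Its braiding is $\check R_W$, where $R_W$ is the image of the universal $R$-matrix of the double. We call $R_W$ a *standard solution*.

The simple summands of $W$ are highest weight modules, so are graded by the root lattice. Giving every $E_i$ charge one shows that standard solutions are triangular.

## 3. The Gauss Decomposition of the Lax Operator

In this chapter we suppose that $R$ has no Gauss decomposition, and show that $C_n$ must then be exponentially large.

### 3.1 Lax Modules

A *Lax module* is a finite-dimensional graded space $M$ with an invertible charge-conserving operator $T^M$ on $V\otimes M$. A submodule is a graded subspace stable under the $d^2$ matrix entries of $T^M$. Subquotients of Lax modules are Lax modules. Labelling $V$ by $0$, we define tensor products by

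$$T^{M\otimes N}=T^N_{02}\,T^M_{01}.$$

Taking $T^V=R$ makes $V^{\otimes n}$ a Lax module with operator $R_{0n}\cdots R_{01}$. By (2.1) its entries lie in $C_n$. So does the total charge.

Let $k$ be least such that the leading block of $R$ indexed by $V_1\oplus\dots\oplus V_k$ is singular. Write $V=V'\oplus V''$, where $V'=V_1\oplus\dots\oplus V_{k-1}$ and $V''$ is the sum of the remaining summands.

Call $M$ *admissible* if the block of $T^M$ indexed by $V'$ is invertible. (This is no condition when $k=1$.) In that case

$$T^M=\begin{pmatrix}I&0\\x^M&I\end{pmatrix}\begin{pmatrix}D^M&0\\0&S^M\end{pmatrix}\begin{pmatrix}I&y^M\\0&I\end{pmatrix},$$

where all factors conserve charge and $D^M,S^M$ are invertible.

Let $s^M$ be the corner of $S^M$ acting on $V_k\otimes M$. It preserves the charge of $M$. Both admissibility and the operator $s^M$ pass to subquotients. By the choice of $k$, the module $V$ is admissible and $s=s^V$ is singular.

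### 3.2 Two Properties of the Corner

Let $M^{\rm top}$ be the subspace of highest charge in a non-zero admissible module. For $b>k$, the block of $S^M$ from $V_b\otimes M$ to $V_k\otimes M$ strictly lowers the charge of $M$. Its image therefore has no component in $V_k\otimes M^{\rm top}$. Since $S^M$ is onto,

$$s^M\text{ is invertible on }V_k\otimes M^{\rm top}. \tag{3.1}$$

Next let $M$ and $N$ be admissible. In the middle of $T^NT^M$ stands the product

$$\begin{pmatrix}I&y^N\\0&I\end{pmatrix}\begin{pmatrix}I&0\\x^M&I\end{pmatrix}=\begin{pmatrix}I+y^Nx^M&y^N\\x^M&I\end{pmatrix}.$$

Now $x^M$ strictly raises the charge of $M$, while $y^N$ does not act on $M$. Hence $y^Nx^M$ is nilpotent. It follows that $M\otimes N$ is admissible, with

$$D^{M\otimes N}=D^N(I+y^Nx^M)D^M,\qquad S^{M\otimes N}=S^N(I+x^My^N)^{-1}S^M.$$

The blocks of $S^M$ from $V_k\otimes M$ to $V_b\otimes M$, with $b>k$, also strictly raise the charge of $M$. Thus

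$$s^{M\otimes N}=s^N_{02}\,s^M_{01}+\text{terms strictly raising the charge of }M. \tag{3.2}$$

### 3.3 Counting Eigenvalues

Put $m=\dim V_k$ and $M=V^{\otimes n}$. Take $n$ copies of $V_k$, labelled $\bar1,\dots,\bar n$, and consider

$$\Sigma=s^M_{\bar1}\cdots s^M_{\bar n}\in\operatorname{End}(V_k^{\otimes n}\otimes M).$$

Let $\nu$ be the number of non-zero eigenvalues of $\Sigma$, counted with algebraic multiplicity. Let $\ell$ be the composition length of $M$ as a Lax module. Applying (3.1) to each composition factor gives

$$\nu\geq\ell\,m^n.$$

On the other hand, order the charge sequences of the $n$ factors of $M$ lexicographically. By (3.2), $\Sigma$ is block triangular for this order. So it has the same eigenvalues as its block diagonal part

$$(s_{\bar1n}\cdots s_{\bar11})\cdots(s_{\bar nn}\cdots s_{\bar n1}).$$

Factors with no common label commute, so they may be grouped by the value of $j-i$ in $s_{\bar\imath j}$. The group with $i=j$ is a tensor product of $n$ copies of the singular operator $s$. Hence

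$$\nu\le(md-1)^n.$$

Therefore $\ell\le(d-1/m)^n$, and some composition factor has dimension at least $(1-1/(md))^{-n}$. This factor is simple for the subalgebra of $C_n$ generated by the total charge and the entries of $T^M$. Burnside's theorem now gives the following result.

**Lemma 3.1.** *If a charge-conserving solution has no Gauss decomposition, then $\dim C_n\geq(1-d^{-2})^{-2n}$ for all $n$. Under the ice rule, $\dim C_n\ge(1-d^{-1})^{-2n}$.*

## 4. Construction of the Triangular Lax Operator

We now suppose that $R=AF$ is a Gauss decomposition, and show that $F$ extends to a twist.

### 4.1 Tensor Powers

For tensor powers $X,Y,Z$ of $V$, define $R_{X,Y}$ recursively by

$$R_{X\otimes Y,Z}=R_{13}R_{23},\qquad R_{X,Y\otimes Z}=R_{13}R_{12}.$$

These operators satisfy (2.1) on $X\otimes Y\otimes Z$. Moreover $R_{X,Y}$ commutes with every $\check R_i$ acting within $X$ or within $Y$.

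A homogeneous charge-conserving operator on $X\otimes Y\otimes Z$ changes the three charges by integers $e_1,e_2,e_3$ with sum zero. We write, for example, $[e_1>0,\,e_2\le0]$ for the span of those obeying the stated inequalities.

Suppose $R_{13}$ and $R_{23}$ have Gauss decompositions. Then

$$R_{13}R_{23}=A_{13}A_{23}(I+N)F_{23},\qquad N=A_{23}^{-1}(F_{13}-I)A_{23}\in[e_1>0,\,e_2\le0].$$

The equation $N_++N_-+N_+N_-=N$ can be solved by induction on $e_1$. The solution has $N_\pm\in[e_1>0,\,e_2\le0]$, with $N_+\in[e_3\ge0]$ and $N_-\in[e_3<0]$. So $R_{13}R_{23}$ has a Gauss decomposition, with factors

$$
\begin{aligned}
A_{12,3}&=A_{13}A_{23}(I+N_+)\in[e_2\le0,\,e_3\ge0],\\
F_{12,3}&=(I+N_-)F_{23}\in I+[e_1\ge0,\,e_3<0].
\end{aligned}\tag{4.1}
$$

Similarly, if $R_{13}$ and $R_{12}$ have Gauss decompositions, then $R_{13}R_{12}=A_{13}A_{12}(I+N')F_{12}$ with $N'\in[e_2\ge0,\,e_3<0]$. Factorising $I+N'$ according to the sign of $e_1$ gives Gauss factors

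$$A_{1,23}\in[e_1\le0,\,e_2\ge0],\qquad F_{1,23}\in I+[e_1>0,\,e_3\le0]. \tag{4.2}$$

By induction every $R_{X,Y}$ has a Gauss decomposition $A_{X,Y}F_{X,Y}$. By uniqueness, $F_{X,Y}$ commutes with every $\check R_i$ acting within $X$ or within $Y$.

### 4.2 The Cocycle Identity

Write $R_{23}R_{13}=A_{21,3}F_{21,3}$ and $R_{12}R_{13}=A_{1,32}F_{1,32}$. Relabelling (4.1) and (4.2) shows that

$$A_{21,3},\ A_{1,32}\in[e_1\le0,\,e_3\ge0].$$

By (2.1), conjugation by $R_{12}$ carries $R_{13}R_{23}$ to $R_{23}R_{13}$. It preserves $e_3$, so uniqueness gives $R_{12}A_{12,3}=A_{21,3}R_{12}$. In the same way $R_{23}A_{1,23}=A_{1,32}R_{23}$. The Yang–Baxter equation therefore reads

$$(A_{21,3}A_{12})(F_{12}F_{12,3})=(A_{1,32}A_{23})(F_{23}F_{1,23}).$$

On each side the first bracket lies in $[e_3-e_1\ge0]$ and the second in $I+[e_3-e_1<0]$. Such a factorisation of an invertible operator is unique, so

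$$\boxed{F_{12}F_{12,3}=F_{23}F_{1,23}.} \tag{4.3}$$

### 4.3 The Twisted Solution

Set $R'=F_{21}A$, so that $\check R'=F\check RF^{-1}$. Exchanging the two factors reverses transfers. Hence $R'$ has no negative transfers, and its component of transfer zero is that of $A$.

Define $\Phi_1=I$ and $\Phi_n=(\Phi_{n-1}\otimes I)F_{V^{\otimes(n-1)},V}$. We claim that

$$\Phi_n\check R_i\Phi_n^{-1}=\check R'_i,\qquad 1\le i<n. \tag{4.4}$$

For $n=2$ this is the definition. For $i<n-1$ it follows by induction, since $F_{V^{\otimes(n-1)},V}$ commutes with $\check R_i$. For $i=n-1$, equation (4.3) gives

$$\Phi_n=(\Phi_{n-2}\otimes F)\,F_{V^{\otimes(n-2)},V\otimes V},$$

and the last factor commutes with $\check R_{n-1}$. This proves (4.4), and the case $n=3$ shows that $R'$ is a solution. Together with Lemma 3.1, we have shown:

**Theorem 4.1.** *Every charge-conserving solution of subexponential growth has a Gauss decomposition $R=AF$. Whenever this decomposition exists,*

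$$R'=F_{21}RF^{-1}$$

*is a block triangular solution, and $\rho_R\cong\rho_{R'}$ on every tensor power.*

### 4.4 The Growth of a Triangular Solution

Let $R$ be triangular. Order the basis so that charges weakly increase. The *spread* of a word in the basis is the sum of the squares of its charges. For $a\le b$, triangularity gives

$$\check R|a,b\rangle=q_{ab}|b,a\rangle+\cdots,\qquad\langle a,b|\check R=q_{ba}\langle b,a|+\cdots, \tag{4.5}$$

where the omitted words have larger spread.

Take $0\ne X\in C_n$. Choose a non-zero row $\xi=\langle u|X$ with $u$ of largest spread and, subject to that, with fewest inversions. If $u$ had a descent, (4.5) would express $\xi$ through rows that vanish. So $u$ is weakly increasing. Also, $\xi\check R_i$ is a multiple of $\xi$ whenever $u_i=u_{i+1}$.

Choose $w$ with $\xi|w\rangle\ne0$ by the same rule. Then (4.5) shows that $w_i\le w_{i+1}$ whenever $u_i=u_{i+1}$.

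Thus an element of $C_n$ is determined by the entries for which the pairs $(u_i,w_i)$ increase weakly in lexicographic order. Counting these entries, we find:

**Lemma 4.1.** *A triangular solution satisfies $\dim C_n\le\binom{n+d^2-1}{n}$ for all $n$.*

## 5. The Quantum Group of a Triangular Solution

In Sections 5.1–5.3 the solution $R$ is triangular. Write $c_a$ for the charge of $v_a$, and $J$ for the difference between the largest and smallest charges.

### 5.1 Realisations

A *realisation* of $R$ consists of the following data:

1. a graded Hopf algebra $H=\bigoplus_{j\ge0}H_j$ with $H_0=\mathbb CG$, where $G$ is abelian and acts diagonalisably on $H$ by conjugation;
2. a Yetter–Drinfeld structure on $V$, with $G$ acting diagonalisably, whose action and coaction preserve total degree and whose braiding is $\check R$.

The projection onto $H_0$ gives $H=B\#\mathbb CG$, where $B$ is a connected graded braided Hopf algebra [2]. We also require each $B_j$ to be finite-dimensional.

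To construct a realisation, write $R(v_b\otimes w)=\sum_av_a\otimes T_{ab}w$. Give $\mathcal O(R)$ the coproduct $\Delta t_{ab}=\sum_et_{eb}\otimes t_{ae}$. Let $t_{ab}$ act by $T_{ab}$, and put $\delta(v_b)=\sum_at_{ab}\otimes v_a$. The action is well defined by (2.1). The relations of $\mathcal O(R)$ are precisely the Yetter–Drinfeld condition, in its form without the antipode, and the braiding is $\check R$ (see [15]).

By triangularity $T_{ab}=0$ unless $a=b$ or $c_a<c_b$. Taking the $(e,e)$ entry in the first factor of (2.1) shows that $R$ commutes with $T_{ee}\otimes T_{ee}$. So the action respects the further relations

$$t_{ab}=0\quad(a\ne b,\ c_a\ge c_b),\qquad t_{ee}t_{ab}=\frac{q_{eb}}{q_{ea}}\,t_{ab}t_{ee}.$$

These generate a bi-ideal. Impose them and invert the group-like elements $t_{ee}$. With $\deg t_{ab}=c_b-c_a$, we obtain a graded bialgebra whose component of degree zero is a commutative group algebra. It is therefore a Hopf algebra. Each component is spanned over $H_0$ by finitely many monomials, all eigenvectors for conjugation. So we have a realisation.

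### 5.2 Reduction to a Nichols Algebra

Suppose $H$ and $V$ have compatible filtrations by graded subspaces. Then $\operatorname{gr}V$ is a Yetter–Drinfeld module over $\operatorname{gr}H$. Its braid group representations are associated graded to the original ones, so have the same composition factors.

We use two such operations. Neither changes $G$, the dimensions of the $B_j$, or the structure of $V$ over $\mathbb CG$. In particular the $q_{ab}$ are unchanged.

Let $\pi(B)$ be the dimension of the space of primitive elements of $B$ in degrees at most $J$. Let $\iota(B)$ be the dimension of $B_+/B_+^2$ in those degrees.

**The coradical filtration.** Let $H_{(j)}$ be the coradical filtration, which is a Hopf filtration beginning with $\mathbb CG$. Put

$$V_{(j)}=\{v:\delta(v)\in H_{(j)}\otimes V\}.$$

Coassociativity gives $\delta V_{(j)}\subset\sum_iH_{(i)}\otimes V_{(j-i)}$, and (2.3) gives $H_{(i)}V_{(j)}\subset V_{(i+j)}$. The resulting algebra $B'$ is coradically graded. Its primitive elements form its first layer, and are identified with those of $B$. Hence

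$$\iota(B')\ge\pi(B')=\pi(B).$$

**The augmentation filtration.** Now start from $B'$, and let $\mathcal I$ be the Hopf ideal of elements of positive degree in $B'\#\mathbb CG$. Filter by $\mathcal I^j$ and $\mathcal I^jV$. Equation (2.3) gives $\delta(\mathcal I^jV)\subset\sum_i\mathcal I^i\otimes\mathcal I^{j-i}V$. The resulting algebra $B''$ is generated by its first layer $Q=B'_+/B'^2_+$, which is primitive. Hence

$$\pi(B'')\ge\iota(B'')=\iota(B')\ge\pi(B). \tag{5.1}$$

Repeat this pair of operations. Since $\pi$ is bounded by the fixed number $\sum_{j\le J}\dim B_j$, eventually (5.1) consists of equalities. Every primitive element of $B''$ of degree at most $J$ then lies in $Q$.

Let $\mathfrak B$ be the Nichols algebra of $Q_{\le J}$. As $B''$ is graded by layers and generated by $Q$, there is a canonical surjection $B''\to\mathfrak B$. A non-zero element of lowest degree in its kernel is primitive, so has degree greater than $J$. The kernel therefore annihilates $V$. We may replace $B''$ by $\mathfrak B$ without changing the braiding.

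Finally, choose a composition series of $V$ by graded submodules, and replace $V$ by the sum of the factors. Again the composition factors of the braid group representations are unchanged.

Each summand is now spanned by words in the $F_i$ applied to a weight vector of highest charge. It is simple even without its grading. Indeed, any non-zero submodule contains a non-zero vector killed by all the $E_i$. Its homogeneous components are killed too, so it is a multiple of the highest vector.

### 5.3 The Root System

Choose the generators $E_i$ homogeneous; they have positive charges. Suppose $K_i=L_i$ on $V$. By (2.4), $E_i$ commutes with every $F_j$ on $V$. It kills the highest vectors, so it acts as zero. Factoring out these generators leaves the Nichols algebra on the others. We may thus assume

$$K_i\ne L_i\text{ on }V\text{ for every }i. \tag{5.2}$$

Then every $E_i$ acts non-trivially. We show that all reflections are defined and that they preserve (5.2).

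Suppose $m_{ij}$ did not exist. Since $\alpha_i$ has non-zero charge, $E_{j,m}$ acts as zero for all large $m$. By (H1), $K_i^mK_j=L_i^mL_j$ on $V$ for all large $m$. Two consecutive values give $K_i=L_i$, contrary to (5.2).

So the reflection at $i$ is defined, and (H2) makes $V$ a $U(p')$-module. Condition (5.2) clearly persists at $i$, and at each $j$ with $m_{ij}=0$. Suppose $m_{ij}>0$ and $K_j'=L_j'$ on $V$. Conjugating the non-zero operator $E_i'$ by these two elements gives $p'_{ij}p'_{ji}=1$. Then $m'_{ij}=0$, contrary to $m'_{ij}=m_{ij}$.

By (H3) the new basis vectors again have non-zero charge, so the argument can be repeated indefinitely. Every vector reached is the degree of an operator acting non-trivially on $V$, and so has charge at most $J$ in absolute value. Up to sign it is a non-negative combination of the original $\alpha_i$, whose charges are positive integers. There are only finitely many such vectors. By (H3) the root system is finite.

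Each $\alpha_i$ is a difference of two degrees in a simple summand of $V$, so the rank is at most $d-1$. Also no $p_{ii}$ equals $1$. Otherwise $K_i-L_i$ would commute with $E_i$ and $F_i$. Being their commutator, it would have trace zero on each of its eigenspaces, contrary to (5.2).

Lastly, suppose $E_i$ has a non-zero entry from $v_a$ to $v_{a'}$, and $E_j$ has one from $v_b$ to $v_{b'}$. Comparing $G$-degrees and characters gives

$$p_{ij}=\frac{q_{a'b'}\,q_{ab}}{q_{a'b}\,q_{ab'}}. \tag{5.3}$$

So every $p_{ij}p_{ji}$ lies in the group generated by the $q_{ab}q_{ba}$. Using (H4), we have proved:

**Lemma 5.1.** *For every triangular solution $R$ there is a standard solution $R_W$, of rank at most $d-1$ and with the same $q_{ab}$, whose braid group representations have the same composition factors. If the $q_{ab}q_{ba}$ generate a torsion-free group, every component of its diagram belongs to a simple Lie algebra or to a superalgebra in (2.5).*

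### 5.4 The Classification

Now let $R$ be any solution obeying the ice rule. If it has a Gauss decomposition, the solution $R'$ of Theorem 4.1 is triangular, so Lemmas 4.1 and 5.1 apply to it.

Let $\mu$ be an invertible diagonal matrix with $[\mu\otimes\mu,R]=0$. By uniqueness of Gauss decompositions, $\mu^{\otimes n}$ commutes with $\Phi_n$. Every graded subspace of $V$ is spanned by basis vectors, so the operations of Section 5.2 leave the diagonal entries of every braid unchanged.

Collecting these results with Lemma 3.1 gives the main theorem.

**Theorem 5.1.** *Let $R$ be an invertible solution to the Yang–Baxter equation with $d$ states, obeying the ice rule. The following are equivalent.*

1. *$R$ has subexponential growth.*
2. *The $d-1$ proper leading blocks of its Lax operator are invertible.*
3. *There is a triangular solution $R'$ with $\rho_R\cong\rho_{R'}$ on every tensor power.*
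4. *$\dim\mathcal O(R)_n\le\binom{n+d^2-1}{n}$ for all $n$.*

*If these fail, then $\dim\mathcal O(R)_n\ge(d/(d-1))^{2n}$ for all $n$.*

*If they hold, there is a completely reducible $d$-dimensional module $W$ over a generalised quantum group with finite root system, of rank at most $d-1$, such that*

$$\operatorname{tr}\bigl(\mu^{\otimes n}\rho_R(\beta)\bigr)=\operatorname{tr}\bigl(\mu^{\otimes n}\rho_{R_W}(\beta)\bigr)$$

*for every $n$, every braid $\beta$ on $n$ strands and every diagonal symmetry $\mu$ of $R$.*

*Let $q_{ab}$ be the diagonal entries of $A$ in $R=AF$. If the numbers $q_{ab}q_{ba}$ generate a torsion-free group, every component of the diagram is that of $U_q[\mathfrak g]$. Here $\mathfrak g$ is a simple Lie algebra, $sl(m|n)$, $osp(m|n)$, $D(2,1;\alpha)$, $F(4)$ or $G(3)$, and $q$ may depend on the component.*

In particular, every linear combination of braids has the same eigenvalues for $R$ as for $R_W$, with the same multiplicities. This covers the open chain Hamiltonians $\sum_if(\check R_i)$, for polynomials $f$. It also covers the operators $R^TR$ on $V\otimes V^{\otimes n}$ from which Casimir invariants are formed. Likewise, the link invariants obtained from diagonal enhancements of $R$ [21] are computed by $R_W$.

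## 6. Two Examples with Three States

Let $v_1,v_2,v_3$ have charges $1,0,-1$.

The Cremmer–Gervais solution [5] is not triangular. In a suitable normalisation its block on $v_1\otimes v_3,\ v_2\otimes v_2,\ v_3\otimes v_1$ is

$$\begin{pmatrix}q&\lambda q&0\\0&q&0\\q-q^{-1}&-\lambda q^{-1}&q^{-1}\end{pmatrix}=\begin{pmatrix}q&0&0\\0&q&0\\q-q^{-1}&-\lambda q&q^{-1}\end{pmatrix}\begin{pmatrix}1&\lambda&0\\0&1&0\\0&0&1\end{pmatrix},$$

and its other blocks are already triangular. Multiplying the first factor on the left by $F_{21}$ removes $\lambda$. What remains is a multiparameter form of the vector $R$-matrix of $U_q[gl(3)]$. This recovers the known twist.

By contrast, the three-state Temperley–Lieb solution has $\check R=qI-e$, where $e$ is a rank-one operator supported in charge zero. Here $R(v_1\otimes v_2)=q\,v_2\otimes v_1$, so the first leading block is singular. Its quantum matrix algebra therefore grows exponentially, and its braid group representations are not those of any triangular solution. So the growth condition cannot be dropped.

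## 7. Conclusion

Charge conservation and subexponential growth force a block triangular Lax operator, up to an explicit twist. Under the ice rule, the braid characters of every such solution come from a generalised quantum group with finite root system. When the parameters generate a torsion-free group, only the diagrams of the known quantum algebras and superalgebras occur. For solutions of this kind, the triangular ansatz used in [7] involves no loss of generality.

The results have three limitations. They classify braid characters, and do not list all the twists and non-split extensions sharing a given character. They say nothing further about solutions of exponential growth. Finally, when charges are repeated, Theorem 4.1 and Lemma 5.1 identify the quantum group only if the component of $A$ of transfer zero has the form (2.2).
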